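# Semi-Random Impossibilities for Correlated Voters

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantitative versions of the Gibbard–Satterthwaite theorem say how often a voting rule must be manipulable, but they assume that votes are independent. We prove such a theorem for electorates with arbitrarily strong correlation. Votes follow a smoothed random utility model with Gaussian shocks, whose covariance $\Sigma$ across the $n$ voters is arbitrary. Let $\kappa=1+\|\Sigma\|$. For any fixed number $m\ge3$ of alternatives and any $1\le B\le\sqrt n$, every rule that is far from dictatorships and from two-outcome rules is manipulable by at most $B$ voters with probability $\Omega(\frac{B}{\kappa\sqrt n})$. The same bound holds for violations of Maskin monotonicity. For shocks of bounded variance, it is $\Omega(Bn^{-3/2})$ whatever the correlations.

The bound is tight for every $\kappa$ between $1$ and $n+1$. Under a common shock, Copeland's rule attains it, while plurality is worse by a factor of $\Omega(\sqrt\kappa)$. In that model with four alternatives, the optimal rate for the Condorcet criterion with participation is smaller by a factor of $\Theta(\sqrt\kappa)$.

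## 1 Introduction

By the Gibbard–Satterthwaite theorem [8, 19] and the Muller–Satterthwaite theorem [17], a non-dictatorial voting rule with at least three possible winners violates both of the following axioms:

- *strategy-proofness* (SP): no voter obtains a better winner by misreporting;
- *Maskin monotonicity* (MM): the winner still wins after a voter raises it.

Similarly, with four or more alternatives, no rule satisfies both the *Condorcet criterion* (CC) and *participation* (Par) [16]. These theorems exhibit one bad profile and do not say how often bad profiles occur.

Xia [22] studied that question in a *semi-random* model, in which an adversary chooses a distribution for each voter and the votes are then drawn independently. He showed that the adversary can force a violation of CC, or of the version of SP, MM or Par for groups of size $B$, with probability $\Omega(B/\sqrt n)$. Two of the problems he left open are to prove a semi-random Gibbard–Satterthwaite theorem for rules that need not satisfy CC, and to remove the assumption of independence.

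Independence matters here. A debate or a scandal moves many voters at once. Under such a common shock, a vote is decisive with probability of order $1/n$ instead of $1/\sqrt n$ [3], and election data are closer to the former rate [7]. One cannot simply condition on the shock and apply a theorem for independent voters, because the conditioned election is usually a landslide. We therefore ask:

**How rare can manipulation be when voters are correlated?**

### 1.1 Our Contributions

In our model, voter $i$'s utility for alternative $a$ receives a Gaussian shock $W_i(a)$. The covariance $\Sigma$ of the shocks across voters is unrestricted. It can describe national swings, regions, social networks or opposed camps. The strength of the dependence is measured by $\kappa=1+\|\Sigma\|$, where $\|\cdot\|$ is the operator norm.

Our main result (Theorem 1) is that every rule far from the trivial ones violates SP, and also MM, for groups of size $B\le\sqrt n$ with probability
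$$\Omega\left(\frac{B}{\kappa\sqrt n}\right).$$
The rule need not be anonymous, neutral or Condorcet-consistent, and the model need not satisfy any weak-dependence condition. If the shocks have bounded variance, then $\kappa=O(n)$. A single voter can then manipulate with probability $\Omega(n^{-3/2})$ under every correlation structure.

Theorems 2 and 3 give the following probabilities of violation when all voters receive the same shock.

| | no shock | general $\kappa$ | shock of variance 1 |
|---|---|---|---|
| SP or MM, plurality | $\Omega(B/\sqrt n)$ | $\Omega(B/\sqrt{\kappa n})$ | $\Omega(B/n)$ |
| SP or MM, best rule far from trivial | $\Theta(B/\sqrt n)$ | $\Theta(B/(\kappa\sqrt n))$ | $\Theta(B/n^{3/2})$ |
| CC with Par, best rule, $m=4$ | $\Theta(B/\sqrt n)$ | $\Theta(B/(\kappa^{3/2}\sqrt n))$ | $\Theta(B/n^2)$ |

**Interpretation.** Independence hides differences between rules and between impossibility theorems. Under a common shock, plurality is vulnerable when two alternatives are nearly tied. Copeland's rule is vulnerable only when three are, and Theorem 1 shows that no rule improves on its rate. Moulin's impossibility needs four.

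**Scope and limitations.** As in [22], every vote has probability bounded below, and the constants depend on $m$. We do not make them explicit. The shocks must be Gaussian and of comparable size for all alternatives. Example 2 shows that the last condition cannot be dropped.

**Proof overview.** Given the shocks, the votes are independent. We first show that, unless violations are frequent or the rule is nearly dictatorial, at most two alternatives then have a real chance of winning. So the space of shocks consists mostly of landslides, separated by walls on which two alternatives compete.

The central step shows that a wall between $a$ and $b$ is flat: it persists under every change of the shocks that preserves the differences $W_i(a)-W_i(b)$. The error in this statement is linear in the probability of a violation. Two flat walls for different pairs must cross, and at a crossing three alternatives compete. We locate a crossing on a random two-dimensional surface of shocks. Each of its two dimensions costs a factor of $\sqrt\kappa$.

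### 1.2 Related Work and Discussions

**Quantitative Gibbard–Satterthwaite theorems.** Under Impartial Culture (IC), that is, for independent uniform votes, Friedgut, Kalai, Keller and Nisan [6] proved a lower bound of order $1/n$ for $m=3$. Isaksson, Kindler and Mossel [9] treated neutral rules with $m\ge4$. Mossel and Rácz [15] treated all rules, with the bound $\varepsilon^{15}/(10^{39}n^{67}m^{166})$. For independent votes, Theorem 1 gives order $n^{-1/2}$, although without their polynomial dependence on $\varepsilon$ and $m$.

**Smoothed and correlated models.** Semi-random bounds for specific rules and axioms appear in [5, 21], and impossibilities involving CC in [22]. All of these use independent noise. Koehler and Mossel [11] studied Arrow's theorem in a mean-field model of interacting voters and found a phase transition. We know of no earlier lower bound on manipulation for general rules under dependent votes.

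**Techniques.** Passing from a rule to pairwise comparisons is an idea from [6]. Producing a cycle from two pivotal voters is due to Barberà [1] and was made quantitative by Mossel [13]. We apply it to blocks of voters. Reverse hypercontractivity [2, 14] was used for manipulation in [15], and our proof of Lemma 3 follows its known entropy formulation (see [12]). Lemma 4 is a robust form of Harris's correlation inequality, in the spirit of the isoperimetric inequalities of Talagrand [20] and of Khot, Minzer and Safra [10]. Rotating a Gaussian vector into an independent copy is the method of Maurey and Pisier [18].

## 2 Preliminaries

Let $\mathcal L$ be the set of rankings of $m\ge3$ alternatives. A *profile* is a vector $P=(R_1,\dots,R_n)\in\mathcal L^n$, and a *rule* $r$ maps each profile to a winner. The margin $w_P(a,b)$ is the number of voters who prefer $a$ to $b$, minus the number who prefer $b$ to $a$. For a pair $p$ of alternatives, $x^p(P)\in\{0,1\}^n$ records how each voter orders $p$. A ranking $u$ *raises $a$ from* $v$ if every alternative below $a$ in $v$ is also below $a$ in $u$.

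**Axioms.** Let $B$ be a positive integer. At a profile $P$, the rule violates

- $\mathrm{SP}_B$ if at most $B$ voters can change their votes and obtain a winner that each of them prefers to $r(P)$;
- $\mathrm{MM}_B$ if at most $B$ voters can change the winner by raising $r(P)$;
- $\mathrm{Par}_B$ if at most $B$ voters can abstain and obtain a winner that each of them prefers to $r(P)$;
- CC if some alternative has a positive margin over all others and does not win.

A *dictatorship* selects a fixed voter's favorite from a fixed set of at least three alternatives. A rule is *trivial* if it is a dictatorship or has at most two possible winners. It is *$\varepsilon$-far from trivial* under a distribution $\mu$ if it disagrees with every trivial rule with probability at least $\varepsilon$.

**The model.** Draw a matrix of shocks $W\in\mathbb R^{n\times m}$, with rows $W_i$ and columns $W^a$. Given $W$, the voters vote independently, and voter $i$ draws her vote from a distribution $\rho_i(W_i)$ on $\mathcal L$. Write $\mu_W$ for the conditional law of the profile and $\mu=\mathbb E\,\mu_W$ for its overall law.

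**Assumption 1.** For a constant $\lambda\in(0,1)$, the following hold.

1. Each $\rho_i$ is continuously differentiable, with $\rho_i(w)(R)\ge\lambda$ and $\|\nabla_w\rho_i(w)(R)\|\le1/\lambda$ for all $w$ and $R$.
2. Adding a constant to all coordinates of $w$ does not change $\rho_i(w)$. The probability that $a\succ b$ under $\rho_i(w)$ depends only on $w_a-w_b$.
3. $W$ is centered Gaussian, and $\lambda(\Sigma\otimes I_m)\preceq\operatorname{Cov}(W)\preceq\Sigma\otimes I_m$ for some positive semidefinite $n\times n$ matrix $\Sigma$.

We put $\kappa=1+\|\Sigma\|$. If all shocks have variance at most $1$, then $\kappa\le1+n/\lambda$.

**Example 1.** Voter $i$ ranks the alternatives by $u_i(a)+W_i(a)+\zeta_i(a)$, except that with a fixed positive probability she votes uniformly at random. The $u_i(a)$ are arbitrary numbers, and the $\zeta_i(a)$ are i.i.d. standard Gaussian or Gumbel variables. The columns of $W$ are independent with law $N(0,\Sigma)$. These smoothed probit and mixed logit models satisfy Assumption 1 for every $\Sigma$. Taking $W=0$ and constant $\rho_i$ gives every vector of distributions allowed in [22].

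**Example 2.** The lower bound in part 3 of the assumption cannot be dropped. Let $m=3$, use the Gumbel model with $u_i=0$, and let voters vote uniformly with probability $1/2$. Only alternative $3$ receives a shock, equal to $Z\sim N(0,1)$ for the first half of the voters and to $-Z$ for the second half.

Elect $1$ if $60\%$ of the first half prefer $1$ to $3$. Otherwise elect $2$ if $60\%$ of the second half prefer $2$ to $3$, and otherwise elect $3$. The two shares concentrate around $\frac12\mp\frac14\tanh(Z/2)$, so the rule is far from trivial. Except with probability $e^{-\Omega(n)}$, one share is below $55\%$. A group of $\sqrt n$ voters then faces a quota vote between two alternatives and cannot manipulate.

**Tools.** Throughout, $C$ denotes a constant that may depend on $m$, $\lambda$ and previously fixed constants. It never depends on $n$, $B$, $\Sigma$, the $\rho_i$ or the rule.

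**Lemma 1.** *Let $Y_1,\dots,Y_n$ be independent and take boundedly many values. Suppose the law of $Y_i$ depends on a parameter $w_i$, with probabilities bounded below and gradients bounded above by constants. Then $\|\nabla_w\mathbb E g(Y)\|\le C$ for every $[0,1]$-valued $g$.*

*Proof.* The derivative in direction $y$ is $\mathbb E[g\sum_i s_i]$, where $s_i$ is the derivative of the log-likelihood of $Y_i$. The $s_i$ are independent and centered, with $\mathbb Es_i^2\le C\|y_i\|^2$. Apply Cauchy–Schwarz. ∎

**Lemma 2.** *Let $Y_1,\dots,Y_n$ be independent and finitely valued. For $q$ in a finite set, let $K_{q,i}$ be a positive semidefinite Markov kernel, reversible for the law of $Y_i$. Suppose $\sum_q(I-K_{q,i})\succeq\gamma I$ on centered functions of $Y_i$, for every $i$. Obtain $Y^q$ by applying the $K_{q,i}$ independently to all coordinates. Then every Boolean $g$ satisfies*
$$2\gamma\operatorname{Var}g(Y)\le\sum_q\Pr\big(g(Y)\ne g(Y^q)\big).$$

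*Proof.* The right side equals $2\sum_q\langle g,(I-K_q)g\rangle$, where $K_q=\bigotimes_iK_{q,i}$. Each $K_q$ preserves the Efron–Stein components of $g$. On a component involving coordinate $i$, use $K_q\preceq K_{q,i}\otimes I$ and the hypothesis for that $i$. ∎

**Lemma 3.** *Let the tuples $(Y_i^1,\dots,Y_i^k)$, $i\le n$, be independent. Suppose each ranges over a product of finite sets and takes every value with probability at least $\alpha$. If the event $E_j$ is determined by $Y^j=(Y_i^j)_i$, then $\Pr(\bigcap_jE_j)\ge\prod_j\Pr(E_j)^{C}$, where $C=C(\alpha,k)$.*

*Proof.* Let $Q^j$ be the law of $Y^j$ given $E_j$. We couple the $Q^j$ one index $i$ at a time. Let $\nu$ be the law of the $i$th tuple, with marginals $\nu^j$. Let $q^j$ be the law of $Y_i^j$ under $Q^j$ given its own past, and put $t=\sum_j\|q^j-\nu^j\|_1$.

If $t\le\alpha$, use the law $q=\nu+\sum_j(q^j-\nu^j)\otimes\delta_j$, where $\delta_j$ is a point mass on the other coordinates. Otherwise use $q=\bigotimes_jq^j$. In both cases $q$ has marginals $q^j$, and
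$$\mathrm{KL}(q\|\nu)\le Ct^2\le C\sum_j\mathrm{KL}(q^j\|\nu^j),$$
where the last step is Pinsker's inequality. By the chain rule, the coupling has relative entropy at most $C\sum_j\log(1/\Pr(E_j))$. It is supported on $\bigcap_jE_j$, so its relative entropy is at least $\log(1/\Pr(\bigcap_jE_j))$. ∎

Say that $N\subseteq\{0,1\}^k$ *covers* a Boolean function $g$ if it contains $x$ or $y$ whenever $x\le y$, $|y-x|_1\le B$, $g(x)=1$ and $g(y)=0$.

**Lemma 4.** *Let $k\le n$ and $B\le\sqrt n$. If $N$ covers $g$ and $N'$ covers $h$, then under the uniform measure*
$$\operatorname{Cov}(g,h)\ge-\frac{2\sqrt n}{B}\big(\Pr(N)+\Pr(N')\big).$$

*Proof.* Let $d(x)$ be the least $|y-x|_1$ over $y\ge x$ with $y\notin N$ and $g(y)=0$, or $\infty$ if there is no such $y$. Put $\phi=\min(1,d/B)$. Then $\phi=g$ outside $N$. Along an upward edge, $\phi$ decreases by at most $1/B$, and it can decrease only if the edge meets $N$. Define $\psi$ from $h$ and $N'$ in the same way. Replacing $g,h$ by $\phi,\psi$ changes the covariance by at most $\Pr(N)+\Pr(N')$.

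Let $\partial_i$ be half the difference in coordinate $i$, let $\mathbb E_i$ average over that coordinate, and let $T_t$ be the noise operator with correlation $t$. Fourier expansion gives
$$\operatorname{Cov}(\phi,\psi)=\int_0^1 2t\sum_i\mathbb E\big[T_t\partial_i\phi\cdot T_t\partial_i\psi\big]\,dt.$$
Bessel's inequality for the noisy copy of a fixed point gives $(1-t^2)\sum_i(T_t\partial_i\psi)^2\le1/4$ pointwise. The negative part of $T_t\partial_i\phi$ is at most $B^{-1}\mathbb E_iT_t1_N$. Since $T_t\partial_i\psi$ does not depend on coordinate $i$,
$$\sum_i\mathbb E\big[(T_t\partial_i\phi)_-\,|T_t\partial_i\psi|\big]\le\frac1B\,\mathbb E\Big[T_t1_N\sum_i|T_t\partial_i\psi|\Big]\le\frac{\sqrt n\,\Pr(N)}{2B\sqrt{1-t^2}}.$$
The symmetric bound also holds. Using $uv\ge-u_-|v|-|u|v_-$ and integrating, we get $\operatorname{Cov}(\phi,\psi)\ge-\frac{\sqrt n}{B}(\Pr(N)+\Pr(N'))$. ∎

The last tool is Gaussian reverse hypercontractivity [2]. The form below is Theorem 1(ii) of [4] with both exponents equal to $1-\varrho$.

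**Lemma 5.** *Let $Y,Z$ be jointly Gaussian vectors. Suppose every linear functional of $Y$ has correlation at most $\varrho<1$ with every linear functional of $Z$. Then*
$$\Pr(Y\in E,\ Z\in E')\ge\big(\Pr(Y\in E)\Pr(Z\in E')\big)^{1/(1-\varrho)}.$$

## 3 Semi-Random Impossibility of SP and MM

**Theorem 1 (Gibbard–Satterthwaite and Muller–Satterthwaite for correlated voters).** *For all $m\ge3$ and $\lambda,\varepsilon>0$ there is $\gamma>0$ with the following property. Let $\mu$ satisfy Assumption 1, let $r$ be $\varepsilon$-far from trivial under $\mu$, and let $1\le B\le\sqrt n$. Then, for $X\in\{\mathrm{SP},\mathrm{MM}\}$,*
$$\Pr_{P\sim\mu}\big(r\text{ violates }X_B\text{ at }P\big)\ge\frac{\gamma B}{\kappa\sqrt n}.$$

**Proof.** Let $M$ be the set of profiles at which $X_B$ is violated. Define
$$\xi(W)=\frac{\sqrt n}{B}\,\mu_W(M),\qquad F_a(W)=\mu_W(r=a),\qquad T(W)=\sum_{a<b<c}F_aF_bF_c.$$
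Thus $T$ is bounded away from zero exactly when three of the $F_a$ are. By Lemma 1, the $F_a$ and $T$ have bounded gradients. We must show that $\kappa\,\mathbb E\xi$ is bounded below.

**Overview.** Steps 1 and 2 treat a fixed $W$. Step 1 shows that if $\xi$ is small and $T$ is not, then $r$ is nearly a dictatorship. Step 2 constructs a function that detects a contest between two alternatives and is almost constant along the corresponding wall. Steps 3–5 vary $W$ and derive a contradiction from $\kappa\,\mathbb E\xi\to0$. When we argue with sequences, we pass to subsequences freely.

The axioms enter only through the following fact.

**Claim 1.** *Suppose $u$ raises $a$ from $v$, and $P'$ is obtained from $P$ by changing at most $B$ votes from $v$ to $u$. If $r(P)=a\ne r(P')$, then $P\in M$ or $P'\in M$.*

*Proof.* For MM we have $P\in M$. For SP, let $b=r(P')$. If $a\succ_ub$, the voters manipulate at $P'$ by voting $v$. Otherwise $b\succ_ua$, hence $b\succ_va$, and they manipulate at $P$. ∎

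### Step 1. Fixed shocks

Fix $W$, and let $\mu_i=\rho_i(W_i)$. An *edge of type $p$* is a pair of rankings that differ by swapping the two alternatives of $p$, which are adjacent in both.

A *$p$-step* is a random pair of profiles $(P,P')$, generated independently across voters as follows. For each of the $(m-1)!$ edges of type $p$, voter $i$ is *active* on that edge with probability $\lambda$, these events being disjoint. Her votes in $P$ and $P'$ are then independent uniform endpoints of the edge. Otherwise she is *passive* and casts the same vote in both profiles. That vote is drawn from the normalization $\bar\mu_i$ of
$$\mu_i(R)-\tfrac\lambda2\,1[R\text{ lies on an edge of type }p].$$
Both profiles have law $\mu_W$, and each voter's kernel is reversible and positive semidefinite.

Call a pair of profiles *proper for $p$* if their winners are equal or are the two members of $p$.

**Claim 2.** *Let $P$ have law $\mu_W$. Suppose that, conditionally on some information, the voters are independent, and each one either casts the same fixed vote in $P$ and $P'$, or casts independent uniform endpoints of a fixed edge of type $p$. Then $(P,P')$ is proper for $p$ except with probability $C\xi$.*

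*Proof.* Pass from $P$ to $P'$ in $(m-1)!$ stages, moving the voters on one edge at each stage. All intermediate profiles have law $\mu_W$. Given the information and the other votes, the two profiles of a stage are independent uniform points of a Boolean cube.

Let $d\notin p$, and let $g=1[r=d]$ on this cube. Each endpoint of the edge raises $d$ from the other. By Claim 1, $M$ covers both $g$ and $1-g$. Lemma 4 gives $\operatorname{Var}g\le\frac{4\sqrt n}{B}\Pr(M\mid\text{cube})$, so $g$ changes in this stage with probability at most $8\xi$. If $(P,P')$ is not proper, such a change occurs for some $d$ and some stage. ∎

**Claim 3.** *For each pair $p=\{a,b\}$ there is a function $g_p:\{0,1\}^n\to p$ such that*
$$\mu_W\big(r(P)\in p,\ r(P)\ne g_p(x^p(P))\big)\le(C\xi)^{1/C}.$$

*Proof.* Consider couplings $(P,P')$ of $\mu_W$ with itself in which voters are independent and $x^p(P)=x^p(P')$. The *cost* of a coupling is $\Pr(r(P)=a,\ r(P')=b)$. The coupling $P=P'$ has cost zero. We modify it by moves of the following kind.

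Take rankings $u,u',v,v'$ that order $p$ in the same way, such that $u$ raises $a$ from $v$ and $u'$ raises $b$ from $v'$. Suppose the pairs $(u,u')$ and $(v,v')$ have mass at least $\alpha$ for every voter. We can generate the coupling by selecting each voter with probability $\alpha$ and giving a selected voter one of these two pairs according to a fair bit. The move uses independent bits for $P$ and $P'$ instead.

This preserves the marginals. It gives mass at least $\alpha/4$ to $(u,v')$ and $(v,u')$, and it retains at least half of every old mass. By Claim 1 and Lemma 4, applied on the cube of bits, it increases the cost by at most $4\xi$.

Now let $R,R'$ order $p$ in the same way. Let $H$ and $L$ order $p$ in that way too, with $p$ in the top two and bottom two positions, respectively. Then $H$ raises both $a$ and $b$ from $R$ and from $R'$, and these raise both from $L$. Three moves create the pair $(R,R')$:
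$$(H,H),(R',R')\to(H,R');\qquad (R,R),(L,L)\to(R,L);\qquad (H,R'),(R,L)\to(R,R').$$
After boundedly many moves, every such pair has mass at least $1/C$, and the cost is at most $C\xi$.

Let $f_a(x)=\mu_W(r=a\mid x^p=x)$, and define $f_b$ likewise. Lemma 3, applied given $x^p$, shows that the cost is at least $\mathbb E\min(f_a,f_b)^C$. Let $g_p(x)$ be the more likely of $a$ and $b$. The probability in the claim is $\mathbb E\min(f_a,f_b)$, and Jensen's inequality finishes the proof. ∎

**Claim 4.** *For every $\eta>0$ there is $\delta=\delta(\eta,m,\lambda)>0$ such that, if $\xi(W)\le\delta$ and $T(W)\ge\eta$, then $\mu_W(r\ne r')\le\eta$ for some dictatorship $r'$.*

*Proof.* Consider a sequence of counterexamples with $\xi\to0$ in which each $F_a$ converges. The set $S$ of alternatives with positive limit has at least three members. Say that $a$ *beats* $b$ if $g_{\{a,b\}}=a$. By Claim 3, the winner beats all other alternatives with probability $1-o(1)$. In particular, for $p\subseteq S$, the function $g_p$ takes each of its values with probability $\Omega(1)$.

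For a set $J$ of voters, let $I_p(J)$ be the probability that $g_p$ changes when their votes are resampled. This quantity is subadditive in $J$, and $I_p([n])=\Omega(1)$ for $p\subseteq S$. We show that, for distinct $a,b,c\in S$ and disjoint sets $J,J'$,
$$I_{\{a,b\}}(J)\,I_{\{b,c\}}(J')=o(1).\tag{1}$$

Suppose both factors are $\Omega(1)$. Starting from $P$, perform an $\{a,b\}$-step on $J$ and a $\{b,c\}$-step on $J'$. Using neither, either or both steps gives four profiles with law $\mu_W$. Consider three events:

- the first step changes $g_{\{a,b\}}$;
- the second step changes $g_{\{b,c\}}$;
- at $P$, the alternative $b$ beats every $d\notin\{a,b,c\}$.

Each has probability $\Omega(1)$. For the first two this follows from Lemma 2, applied to the bits of $J$ or $J'$ given the other bits.

The three events depend, respectively, on the voters' comparisons of $b$ with $a$, with $c$, and with the other alternatives, before and after the relevant step. For each voter, every combination of these data has probability at least $1/C$. For example, a voter in $J$ can be active on an edge with any prescribed set of alternatives above $a$ and $b$. By Lemma 3, all three events hold together with probability $\Omega(1)$.

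When they do, the four profiles realize all four values of $(g_{\{a,b\}},g_{\{b,c\}})$, while all other comparisons stay fixed. One of them has a cycle on $a,b,c$, with $b$ beating every other alternative. No alternative beats all others at that profile. This has probability $o(1)$, and the contradiction proves (1).

Let $k$ be the least index with $I_{\{a,b\}}(\{1,\dots,k\})\ge\frac12I_{\{a,b\}}([n])$. By subadditivity, $\{k,\dots,n\}$ satisfies the same inequality. Applying (1) to both sets gives $I_{\{b,c\}}([n]\setminus\{k\})=o(1)$. Hence $I_{\{b,c\}}(\{k\})=\Omega(1)$, and (1) gives $I_{\{a,b\}}([n]\setminus\{k\})=o(1)$.

Any two pairs in $S$ are joined by a chain of overlapping pairs. So all $g_p$ with $p\subseteq S$ are within $o(1)$ of functions of the same voter $k$. Therefore $r(P)=h(R_k)$ with probability $1-o(1)$, for some function $h$ whose range contains $S$.

If $u$ raises $h(v)$ from $v$, then $h(u)=h(v)$. Otherwise Claim 1 would give $\xi\ge\mu_W(M)\ge\lambda-o(1)$. Suppose $h(R)=a$, $h(R')=b$ and $b\succ_Ra$. A ranking with $b$ first and $a$ second raises $a$ from $R$ and raises $b$ from $R'$, which is impossible. Thus $h$ selects the top alternative of its range, and $r$ is within $o(1)$ of a dictatorship. ∎

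### Step 2. Detecting a two-way contest

**Claim 5.** *There are continuously differentiable functions $V_p(W)$, one for each pair $p=\{a,b\}$, such that*

1. *$0\le V_p\le6\min(F_a,F_b)$;*
2. *$F_b(1-F_b)\le C\sum_{p\ni b}V_p+C\xi$ for every $b$;*
3. *$|\partial_yV_p|\le C\xi\|y\|$ for every direction $y\in\mathbb R^{n\times m}$ with $y^a=y^b$.*

*Proof.* Let $(P,P')$ be a $p$-step, and let $\Psi$ indicate the event $\{r(P),r(P')\}=p$. Let $\mathcal G$ record who is active, both votes of each active voter, and each passive voter's order on $p$. Define
$$v=\mathbb E[\Psi\mid\mathcal G],\qquad V_p=\mathbb E\,[3v^2-2v^3].$$
We first show that
$$\mathbb E[v(1-v)]\le C\xi.\tag{2}$$

For a pair $q\ne p$, apply a $q$-step to the passive voters, using $\bar\mu_i$ and $\lambda/2$ in place of $\mu_i$ and $\lambda$. Make the same changes in $P$ and $P'$. This gives a square of four profiles, with two sides of type $p$ and two of type $q$. By Claim 2, all four sides are proper except with probability $C\xi$.

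If they are proper, the $q$-step does not change $\Psi$. Indeed, suppose one side of type $p$ has winners $a$ and $b$, where without loss of generality $a\notin q$. The corner with winner $a$ keeps that winner after the $q$-step. The other new corner has a winner in $\{a,b\}$, by properness for $p$. It also has a winner in $\{b\}\cup q$, by properness for $q$. So its winner is $b$. The same argument applies in reverse.

Given $\mathcal G$, the passive voters are independent. The rankings with a given order on $p$ are connected by edges of the other types, and each such transition has probability at least $1/C$. Lemma 2 now gives $\mathbb E\operatorname{Var}(\Psi\mid\mathcal G)\le C\xi$, which is (2).

Part 1 follows from $V_p\le3\,\mathbb E\Psi\le6\min(F_a,F_b)$.

For part 2, apply Lemma 2 to $1[r=b]$ with steps of all types. By Claim 2, $F_b(1-F_b)$ is at most $C\xi$ plus $C$ times the sum of $\mathbb E\Psi$ over the pairs containing $b$. By (2), $|V_p-\mathbb E\Psi|\le C\xi$.

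For part 3, note that the law of the active voters does not depend on $W$. By Assumption 1(2), the law of $\mathcal G$ therefore depends on $W$ only through $W^a-W^b$. It is constant in direction $y$, so
$$\partial_yV_p=\mathbb E[6v(1-v)\,\partial_yv].$$
Lemma 1 gives $|\partial_yv|\le C\|y\|$, and (2) finishes the proof. ∎

### Step 3. Three-way contests are rare

Suppose the theorem fails. Then there is a sequence of instances with rules that are $\varepsilon$-far from trivial and with
$$\kappa\,\mathbb E\xi\to0.\tag{3}$$

We use the following paths. Write $W=Y+Z$ with $Y,Z$ independent centered Gaussians, and let $Z'$ be an independent copy of $Z$. The path that *resamples $Z$* is
$$W(\theta)=Y+Z\cos\theta+Z'\sin\theta,\qquad 0\le\theta\le\pi/2.$$
Each $W(\theta)$ has the law of $W$. The velocity at $\theta$ is independent of $W(\theta)$ and has covariance at most $\kappa I$. Hence, for a continuously differentiable $\phi$,
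$$\mathbb E\int J_\theta\Big|\frac{d}{d\theta}\phi(W(\theta))\Big|\,d\theta\le\sqrt\kappa\int\mathbb E\big[J_\theta\,\|\nabla_Z\phi(W(\theta))\|\big]\,d\theta.\tag{4}$$
Here $\nabla_Z$ is the gradient projected onto the support of $Z$. The weight $J_\theta\ge0$ may be any variable such that $(J_\theta,W(\theta))$ is independent of the velocity at $\theta$.

Put $t_0=(\lambda/2)^3$. If $r$ is within $\lambda/2$ of a dictatorship under $\mu_W$, then $T(W)\ge t_0$. So for $0<2t<t_0$, Claim 4 bounds $\xi$ from below wherever $T\in[t,2t]$. Let $\tau_t$ be a smooth nondecreasing function of $T$ that equals $0$ for $T\le t$ and $1$ for $T\ge2t$. Then
$$\|\nabla\tau_t\|\le C\xi,\tag{5}$$
where $C$ depends on $t$.

**Claim 6.** *$\mathbb ET\to0$.*

*Proof.* Otherwise $\Pr(T\ge2t)\ge t$ along a subsequence, for some small $t>0$. Let $W'$ be an independent copy of $W$. By (3), (4) and (5), $\mathbb E|\tau_t(W)-\tau_t(W')|\to0$. Since $\mathbb E\tau_t\ge t$, it follows that $\Pr(T\ge t)\to1$.

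For a dictatorship $r'$, put $d_{r'}(W)=\mu_W(r\ne r')$. By Claim 4, $\min_{r'}d_{r'}\to0$ in probability. Let $\phi_{r'}\in[0,1]$ be a smooth function of $d_{r'}$ that equals $1$ below $\lambda^2/8$ and $0$ above $\lambda^2/4$. Distinct dictatorships disagree with probability at least $\lambda^2$, so at most one $\phi_{r'}$ is nonzero at any point.

Where $\nabla\phi_{r'}\ne0$, we have $T\ge t_0$, and $r$ is at distance at least $\lambda^2/8$ from every dictatorship. Claim 4 bounds $\xi$ from below at such points. With Lemma 1, this gives $\sum_{r'}\|\nabla\phi_{r'}\|\le C\xi$. By (4),
$$\sum_{r'}(\mathbb E\phi_{r'})^2=\sum_{r'}\mathbb E\big[\phi_{r'}(W)\phi_{r'}(W')\big]\ge\sum_{r'}\mathbb E\phi_{r'}^2-o(1)=1-o(1).$$
Since $\sum_{r'}\mathbb E\phi_{r'}\le1$, some $r'$ has $\mathbb E\phi_{r'}\to1$. This $r'$ attains $\min d_{r'}$ with probability $1-o(1)$. Thus $\mu(r\ne r')\to0$, a contradiction. ∎

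**Reduction to independent columns.** Since $r$ is $\varepsilon$-far from two-outcome rules, three alternatives $b$ satisfy $\mathbb EF_b\ge\varepsilon/m$. Write $W=Y+Z$, with $Y,Z$ independent and $\operatorname{Cov}(Z)=\lambda\Sigma\otimes I_m$. Then $\operatorname{Cov}(Y)\preceq(1-\lambda)\operatorname{Cov}(W)$, so Lemma 5 applies to $Y$ and $W$ with $\varrho=\sqrt{1-\lambda}$.

For each of the three alternatives, the event $F_b\ge\varepsilon/(2m)$ has probability at least $\varepsilon/(2m)$. Its intersection with $\{\mathbb E[F_b\mid Y]<\eta\}$ has probability at most $2m\eta/\varepsilon$. For a small constant $\eta$, Lemma 5 therefore gives $\Pr(\mathbb E[F_b\mid Y]<\eta)\le1/10$.

By Markov's inequality, we can fix a value of $Y$ for which all three conditional means are at least $\eta$, while the means of $\xi$ and $T$ grow by at most a factor of $10$. Absorb this value into the $\rho_i$. From now on:

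- the columns of $W$ are i.i.d. centered Gaussians with covariance at most $\kappa I$;
- $\kappa\,\mathbb E\xi\to0$ and $\mathbb ET\to0$;
- three alternatives, which we call *likely*, have $\mathbb EF_b=\Omega(1)$.

### Step 4. Walls cannot cross

Call $b$ *sharp* if $\mathbb E[F_b(1-F_b)]\to0$. We may assume that this expectation is $\Omega(1)$ for every other alternative. Let $W'$ be an independent copy of $W$. Obtain $W^{(a)}$ from $W$ by replacing column $a$ with that of $W'$.

**Claim 7.** *Let $b$ be sharp, and let $\beta=1[F_b\ge1/2]$. For distinct $a,c\ne b$,*
$$\Pr\big(\beta(W)\ne\beta(W^{(a)})\text{ and }\beta(W)\ne\beta(W^{(c)})\big)\to0.$$

*Proof.* By Claim 5(2), there is a constant $\eta\in(0,1/3)$ such that, whenever $F_b\in[\frac14,\frac34]$ and $\xi\le\eta$, some pair $p\ni b$ has $V_p\ge2\eta$. Fix $t>0$ with $2t<\min(t_0,(\eta/6)^3)$.

Call a path that resamples column $c$ *bad* if $\tau_t$, or some $V_p$ with $c\notin p$, has total variation at least $\eta$ along it. By (4), (5) and Claim 5(3), the path is bad with probability at most $C\sqrt\kappa\,\mathbb E\xi$. Define bad paths for column $a$ in the same way.

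Let $W(\theta,\omega)$ be the surface on which $\theta$ resamples column $a$ and $\omega$ resamples column $c$. Let $J_\theta$ indicate that $\xi(W(\theta,0))>\eta$ or that the path $W(\theta,\cdot)$ is bad. It is determined by $W(\theta,0)$ and column $c$ of $W'$. These are independent of the velocity in column $a$, so (4) gives
$$\mathbb E\int J_\theta\,\big|\partial_\theta F_b(W(\theta,0))\big|\,d\theta\le C\sqrt\kappa\,\big(\mathbb E\xi+\sqrt\kappa\,\mathbb E\xi\big)\to0.\tag{6}$$
Thus all of the following hold with probability $1-o(1)$:

- the integral in (6) is less than $1/2$, and so is its analogue with $a$ and $c$ exchanged;
- the paths $W(\cdot,0)$ and $W(0,\cdot)$ are not bad;
- $T(W)\le t$;
- $F_b$ is within $\eta/6$ of $\{0,1\}$ at $W$, $W^{(a)}$ and $W^{(c)}$.

Suppose that these hold together with the event in the claim. Then $F_b$ crosses the interval $[\frac14,\frac34]$ along $W(\cdot,0)$. Hence there is a $\theta^*$ with $J_{\theta^*}=0$ at which $F_b$ lies in this interval. At $W(\theta^*,0)$, some pair $p\ni b$ has $V_p\ge2\eta$.

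If $a\notin p$, then $V_p(W)>\eta$, because $W(\cdot,0)$ is not bad. Claim 5(1) would then give $\eta/6<F_b(W)<1-\eta/6$, which is excluded. So $p=\{a,b\}$. Since $W(\theta^*,\cdot)$ is not bad, $V_{\{a,b\}}>\eta$ on that whole path.

Symmetrically, $V_{\{b,c\}}>\eta$ on a whole path $W(\cdot,\omega^*)$. At the crossing point $W(\theta^*,\omega^*)$, each of $F_a,F_b,F_c$ exceeds $\eta/6$, so $\tau_t=1$ there. But $\tau_t(W)=0$, and the crossing point is reached from $W$ along two paths that are not bad. Along them $\tau_t$ changes by less than $2\eta<1$, a contradiction. ∎

### Step 5. Completing the proof

For $p=\{a,b\}$, write $D_p=W^a-W^b$. The sign of $D_p$ will not matter.

**Claim 8.** *For every likely $b$, there are a pair $p\ni b$ and an event $E_b$, determined by $D_p$ and of probability $\Omega(1)$, such that one of the following holds conditionally on $E_b$:*

- *(I) $F_b\to1$ in probability;*
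- *(II) $V_p\ge\eta$ with probability $1-o(1)$, for some constant $\eta>0$.*

*Proof.* Suppose first that $b$ is not sharp. By Claim 5(2), $\mathbb EV_p\ge4\eta$ for some $p\ni b$ and some constant $\eta>0$. Resample the component of $W$ orthogonal to $D_p$. By (4) and Claim 5(3),
$$\mathbb E\big|V_p-\mathbb E[V_p\mid D_p]\big|\to0.$$
The event $E_b=\{\mathbb E[V_p\mid D_p]\ge2\eta\}$ satisfies (II).

Now let $b$ be sharp, and let $\beta$ be as in Claim 7. We first show that, given $W^b$, the function $\beta$ essentially depends on only one other column.

For $a\ne b$, let $A_a$ be the event $\beta(W)\ne\beta(W^{(a)})$. Resampling a third column $c$ gives a square of four values of $\beta$. If this changes whether $A_a$ occurs, then some corner differs from both of its neighbors. By Claim 7 and the symmetry of the square, this has probability $o(1)$. Applying this to each such $c$ shows that $A_a$ is within $o(1)$ of an event determined by $W^b$, $W^a$ and column $a$ of $W'$.

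Given $W^b$, these approximating events are independent for different $a$. So, with $j_a=\Pr(A_a\mid W^b)$, Claim 7 gives $\mathbb E[j_aj_c]\to0$ for $a\ne c$. Let $a(W^b)$ maximize $j_a$. The sum of the other $j_c$ tends to zero in expectation. Hence $\beta$ is within $o(1)$ of a Boolean function of $W^b$ and $W^{a(W^b)}$.

Since $\mathbb E\beta=\Omega(1)$, it follows that for some fixed $a$ there is an event $G$, determined by $(W^a,W^b)$, with
$$\Pr(G)=\Omega(1),\qquad\Pr(G\text{ and }\beta=0)=o(1).$$

Next we replace $G$ by an event determined by $D_p$, where $p=\{a,b\}$. Put $Z=(W^a+W^b)/2$ and $Y=(W^d-Z)_{d\notin p}$. The pair $(Z,Y)$ is independent of $D_p$. The event $G$ is determined by $(D_p,Z)$. By the shift invariance in Assumption 1(2), $\beta$ is determined by $(D_p,Y)$.

Linear functionals of $Z$ and $Y$ have correlation at most $\sqrt{(m-2)/m}$. So Lemma 5 gives
$$\Pr(G\text{ and }\beta=0\mid D_p)\ge\big(\Pr(G\mid D_p)\Pr(\beta=0\mid D_p)\big)^C.$$
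Let $E_b=\{\Pr(G\mid D_p)\ge\Pr(G)/2\}$. Then $\Pr(E_b)=\Omega(1)$ and $\Pr(E_b\text{ and }\beta=0)=o(1)$. As $b$ is sharp, (I) follows. ∎

Three likely alternatives cannot lie in one pair. So Claim 8 assigns different pairs $p\ne q$ to two distinct likely alternatives $b$ and $c$. Linear functionals of $D_p$ and $D_q$ have correlation at most $1/2$. By Lemma 5, $\Pr(E_b\cap E_c)=\Omega(1)$.

If (I) holds for $b$, then $F_c\to0$ on this intersection, and $V_q\to0$ by Claim 5(1). This contradicts both (I) and (II) for $c$. The same applies with $b$ and $c$ exchanged. So (II) holds for both. Claim 5(1) then bounds three of the $F_a$ away from zero with probability $\Omega(1)$. This contradicts $\mathbb ET\to0$ and proves Theorem 1. ∎

## 4 Optimal Rules and Other Impossibilities

In the *common-shock model* of strength $s\in[0,1]$, every row of $W$ equals $sZ$, where $Z\sim N(0,I_m)$. Votes are drawn as in Example 1, with Gumbel noise, $u_i=0$, and probability $1/2$ of a uniform vote. Here $\kappa=1+s^2n$, and
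$$\mathbb E[w_P(a,b)\mid Z]=n\,\vartheta\big(s(Z_a-Z_b)\big),\qquad\vartheta(t)=\tfrac12\tanh(t/2).$$
Throughout this section, $n$ is sufficiently large and $1\le B\le\sqrt n$. The implied constants depend only on $m$.

All rules break ties by a fixed order of the alternatives. For *Copeland's rule*, we also use this order to break pairwise ties, and elect an alternative with the most wins in the resulting tournament.

**Theorem 2 (Tightness).** *In the common-shock model with $m\ge3$, the following hold for $X\in\{\mathrm{SP},\mathrm{MM}\}$.*

1. *Copeland's rule is $\Omega(1)$-far from trivial and violates $X_B$ with probability $O(\frac{B}{\kappa\sqrt n})$.*
2. *Every rule violates CC or $X_B$ with probability $\Omega(\frac{B}{\kappa\sqrt n})$.*
3. *Plurality violates $X_B$ with probability $\Omega(\frac{B}{\sqrt{\kappa n}})$.*

**Proof.** Define
$$\Delta=2B+\max_{a,b}\big|w_P(a,b)-\mathbb E[w_P(a,b)\mid Z]\big|,\qquad\ell(S)=\max_{a\in S}Z_a-\min_{a\in S}Z_a.$$
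After at most $B$ votes are changed or removed, every margin is within $\Delta$ of the conditional mean displayed above.

**Claim 9.** *Let $S$ be a set of $k\ge2$ alternatives, and let $\psi:\mathcal L\to\mathbb Z$ be a fixed nonconstant function. Then*
$$\Pr\Big(\Big|\sum_i\psi(R_i)\Big|\le2B\ \text{ and }\ 2\Delta\ge n\,\vartheta\big(s\,\ell(S)/2\big)\Big)=O\Big(\frac{B}{\kappa^{(k-1)/2}\sqrt n}\Big).$$

*Proof.* Condition on $Z$ and split the voters into two halves. The second condition forces some margin, within one of the halves, to deviate from its mean by at least $n\vartheta(s\ell(S)/2)/4-B$. Since $B\le\sqrt n$, Hoeffding's inequality bounds the probability of this by $C\exp(-n\min(1,s^2\ell(S)^2)/C)$.

Given the votes in that half, the first condition has probability $O(B/\sqrt n)$, by the Littlewood–Offord bound for the other half. Finally, $k\,\ell(S)^2$ dominates a chi-squared variable with $k-1$ degrees of freedom. So the exponential has expectation $O(\kappa^{-(k-1)/2})$. ∎

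*Distance from trivial rules.* Fix $a$, a voter $i$, her vote, and a value of $Z$ whose largest coordinate is $Z_a$. For each $d\ne a$, the other voters give $a$ a margin of at least $2$ over $d$ with probability $\Omega(1)$. By Lemma 3, this happens for all $d$ together with probability $\Omega(1)$.

Thus each $a$ is the Condorcet winner with probability $\Omega(1)$, even jointly with the event that voter $i$ ranks $a$ last. Any rule that violates CC with sufficiently small probability is therefore $\Omega(1)$-far from trivial. This proves the first assertion of part 1. Together with Theorem 1, it proves part 2.

*Copeland's rule.* Suppose a violation changes $P$ to $P'$ and the winner from $a$ to $b$. Some tournament edge changes, so some margin at $P$ has absolute value at most $2B$.

Neither voters who prefer $b$ to $a$ nor voters who raise $a$ can increase the margin of $b$ over $a$. So the two tournaments cannot both have an alternative that beats all others. One of them contains a cycle on a set $S$ of three alternatives. Along some edge of that cycle, the winner's coordinate of $Z$ is at least $\ell(S)/2$ below the loser's. Hence $\Delta\ge n\vartheta(s\ell(S)/2)$, and Claim 9 with $k=3$ proves part 1.

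*Plurality.* Let ties favor $a$ over $b$. With probability $\Omega(\kappa^{-1/2})$, the two largest coordinates of $Z$ are $Z_a$ and $Z_b$, and $|Z_a-Z_b|\le\kappa^{-1/2}$. Condition on such a $Z$. The two largest expected plurality scores are those of $a$ and $b$, and they differ by at most $\sqrt n$.

Within distance $C\sqrt n$ of the mean, there are $\Omega(Bn^{(m-2)/2})$ score vectors in which $a$ leads $b$ by between $0$ and $B-1$ and $b$ leads all others. By Stirling's formula, each has probability $\Omega(n^{-(m-1)/2})$. Except with probability $e^{-\Omega(n)}$, at least $B$ voters prefer $b$ to $a$ and rank neither first. If $B$ of them move $b$ to the top, then $b$ wins. This violates both axioms. ∎

**Theorem 3 (CC and participation).** *In the common-shock model with $m=4$, the minimum over all rules of the probability of violating CC or $\mathrm{Par}_B$ is $\Theta(\frac{B}{\kappa^{3/2}\sqrt n})$. The maximin rule attains this order.*

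**Proof.** *Lower bound.* Let $\bar Z$ be $Z$ minus its coordinate average. The event $\|\bar Z\|\le\kappa^{-1/2}$ is symmetric under $\bar Z\mapsto-\bar Z$ and has probability $\Omega(\kappa^{-3/2})$. On it, $\|s\bar Z\|^2\le1/n$.

By Taylor's theorem, the log-likelihood ratio of any profile with respect to IC is then at least a linear function of $\bar Z$ minus a constant. Jensen's inequality shows that every profile has $\mu$-probability at least $\Omega(\kappa^{-3/2})$ times its probability under IC. By [22, Corollary 1], for $m\ge4$, large $n$ and $1\le B\le\sqrt n$, every rule violates CC or $\mathrm{Par}_B$ under IC with probability $\Omega(B/\sqrt n)$. The lower bound follows.

*Upper bound.* Maximin elects an alternative whose smallest margin, its *score*, is largest. It satisfies CC. Suppose $a$ wins at $P$, and $b$ wins at the profile $P'$ left after at most $B$ voters who prefer $b$ to $a$ abstain. The scores of $a$ and $b$ at $P$ differ by at most $2B$. This gives the first condition of Claim 9 for one of boundedly many functions $\psi$.

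Let $c$ be the worst opponent of $b$ at $P$, and let $d$ be the worst opponent of $a$ at $P'$. Since the tie-breaking order is fixed, the score of $b$ minus the score of $a$ is strictly larger at $P'$ than at $P$. Therefore
$$w_P(b,c)-w_P(a,d)<w_{P'}(b,c)-w_{P'}(a,d).$$
So some abstainer ranks $c\succ b\succ a\succ d$. In particular, these are all four alternatives.

Let $z$ be the alternative with the largest coordinate of $Z$. Its score is at least $-\Delta$ in both profiles, so the same is true of each profile's winner. It follows that $w_P(b,c)\le w_P(b,a)\le\Delta$ and $w_{P'}(a,d)\le w_{P'}(a,b)\le\Delta$. Thus the conditional mean margins of $z$ over $a$, of $z$ over $b$, of $b$ over $c$ and of $a$ over $d$ are all at most $2\Delta$. One of the corresponding differences in $Z$ is at least $\ell(\{a,b,c,d\})/2$. Claim 9 with $k=4$ completes the proof. ∎

## 5 Summary and Future Work

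In smoothed random utility models with Gaussian shocks, every rule far from trivial remains manipulable under arbitrary correlation between voters. The worst-case order of the optimal probability is $B/(\kappa\sqrt n)$, which for one voter ranges from $n^{-1/2}$ to $n^{-3/2}$. Under a common shock, a Condorcet rule attains this order and plurality does not.

Several questions remain open. Theorem 1 is tight among covariances of a given norm, but we do not know the optimal rate for each individual $\Sigma$. We also do not know whether Theorem 3 extends to all $m\ge4$ and all $\Sigma$. Finally, it would be useful to obtain explicit dependence on $m$ and $\varepsilon$, and to remove the lower bound on the probability of each vote.
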